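\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[A short proof of the consensus rate on manifolds]{A short proof of the consensus rate for interaction models on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ball}{\overline{B_r(p)}}

\begin{document}


\begin{abstract}
We give a short proof of the theorem of Fetecau and Park on the rate at which solutions of an attractive interaction equation reach consensus on a Riemannian manifold of bounded curvature. The proof looks only at two points that realize the diameter of the support, and applies one convexity inequality twice. It treats both signs of the curvature at once. It also shows that the diameter decays to zero, at an explicit rate, without any monotonicity assumption on the interaction. The same inequality gives short proofs of their two consensus theorems in integral form.
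\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

We consider a probability measure $\rho_t$ on a Riemannian manifold $M$ that evolves by the interaction equation
\begin{equation}
\label{eqn:model}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad v_t(x)=-\int_M\nabla_xK(x,z)\dd\rho_t(z).
\end{equation}
The potential $K(x,z)=g(d(x,z)^2)$ depends on the geodesic distance $d$ and is attractive, meaning that $g'\geq0$. One expects a population that starts in a small enough ball to gather at a point, a behaviour known as consensus. Its progress is measured by the diameter
\[
\Delta(t):=\max_{x,y\in\supp(\rho_t)}d(x,y).
\]

The well-posedness theory of \eqref{eqn:model} on manifolds was developed in \cite{FePat}. Consensus was proved on the sphere in \cite{FePaPa}, and on the rotation group and spaces of constant curvature in \cite{FeHaPa}; see \cite{TAV} for related algorithms on networks. Fetecau and Park \cite{FP} then treated all manifolds of bounded curvature. Their main result \cite[Theorem 4.1]{FP} is that, under a monotonicity condition on $g'$, the diameter tends to zero and satisfies
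\begin{equation}
\label{eqn:rate}
\int_{\Delta(0)}^{\Delta(t)}\frac{\dd\xi}{\xi\,g'(\xi^2/4)}\leq-C_\mu t,\qquad t\geq0,
\end{equation}
with an explicit constant $C_\mu>0$. Their proof, the only one we know of, shows that \emph{every} pair of characteristics contracts. For a general pair, the attraction of a third point can pull one member away from the other. This loss has to be balanced against the gain at the other member, which is the purpose of the three-point estimate in \cite[Lemma 4.1 and Appendix C]{FP}.

For a pair $x,y$ that realizes the diameter there is no loss to balance. Every point $z$ of the support pulls both $x$ and $y$ inward, so either contribution may be discarded. We keep the contribution of the endpoint that is \emph{farther} from $z$. That endpoint is at distance at least $\Delta/2$ from $z$, and its contribution alone gives \eqref{eqn:rate}, with the same constant. The monotonicity condition plays no part in the decay, and serves only to put the rate in the form \eqref{eqn:rate}.

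Following a pair at maximal distance is a standard device for Euclidean consensus and aggregation models; see \cite{MT,FHS}. On manifolds it was used for finitely many particles, together with the inward sign of the forces, in \cite[Section 5.3]{FeHaPa}; see also \cite{FePaPa}. The convexity inequality that we need is known as well \cite{AOBL,Lez}, and we include its proof. What we add is the choice of the farther endpoint for each $z$, which yields the full rate for arbitrary measures. A closer comparison with \cite{FP} is made in Remark \ref{rem:compare}.

Section \ref{sect:prelim} fixes the setting and proves the convexity inequality (Lemma \ref{lem:cos}). Section \ref{sect:rate} proves the main result (Theorem \ref{thm:rate}). Section \ref{sect:integral}, which is independent of it, recovers the other two asymptotic theorems of \cite{FP} (Theorem \ref{thm:integral}). The Appendix recalls why solutions exist and remain in their initial ball. No result of \cite{FP} is used in any proof.

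\section{Preliminaries}
\label{sect:prelim}

Two assumptions are in force everywhere below.
\smallskip

\noindent(\textbf{M}) $M$ is a smooth, complete, finite-dimensional Riemannian manifold, with injectivity radius $\inj(M)>0$ and sectional curvature at most $\mu\in\bbr$.
\smallskip

\noindent(\textbf{K}) $K(x,y)=g(d(x,y)^2)$, where $g:[0,\infty)\to\bbr$ has a locally Lipschitz derivative and $g'(\theta^2)\geq0$ for $0\leq\theta<\inj(M)$.
\smallskip

The potential is \emph{strongly attractive} if $g'(\theta^2)>0$ for $0<\theta<\inj(M)$. We put $k=\sqrt{\max\{\mu,0\}}$ and, with $1/0=\infty$,
\[
r_w=\min\Bigl\{\frac{\inj(M)}2,\frac{\pi}{2k}\Bigr\},\qquad
r_c=\min\Bigl\{\frac{\inj(M)}2,\frac{\pi}{4k}\Bigr\}.
\]
Thus $r_c\leq r_w\leq2r_c$. We write $B_r(p)$ for an open geodesic ball, a dot for the Riemannian inner product, and $\log_x$ for the inverse of $\exp_x$. Where $d(x,z)<\inj(M)$, the squared distance is smooth and $\nabla_xd(x,z)^2=-2\log_xz$. The velocity in \eqref{eqn:model} is therefore
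\begin{equation}
\label{eqn:v}
v_t(x)=\int2g'(d(x,z)^2)\log_xz\dd\rho_t(z).
\end{equation}

\subsection{Solutions and their flow maps}
As in \cite{FePat,FP}, solutions are defined through characteristics.

\begin{definition}
A \emph{weak solution} of \eqref{eqn:model} is a curve of push-forwards $\rho_t=\Psi^t\#\rho_0$ of a probability measure $\rho_0$, where the flow map $(x,t)\mapsto\Psi^t(x)$ is continuous and satisfies $\partial_t\Psi^t(x)=v_t(\Psi^t(x))$ and $\Psi^0(x)=x$ for $x\in\supp(\rho_0)$.
\end{definition}

Continuity of the flow is automatic for solutions supported in a compact subset of $B_{r_w}(p)$, such as those of \cite{FP}, since $v_t$ is then uniformly bounded and Lipschitz there. The following background fact is essentially \cite[Theorem 5.1]{FePat}. Appendix \ref{app:wp} proves it under our exact hypotheses.

\begin{theorem}[Well-posedness]
\label{thm:wp}
If $\supp(\rho_0)\subset\ball$ with $0<r<r_w$, then \eqref{eqn:model} has a unique global weak solution starting from $\rho_0$. Each $\Psi^t$ is injective, and $\supp(\rho_t)=\Psi^t(\supp(\rho_0))\subset\ball$.
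\end{theorem}

In particular, by \eqref{eqn:v}, the characteristics have uniformly bounded speed.

\subsection{A convexity inequality from Riemannian geometry}
Set
\[
h(\theta)=\frac{k\theta}{\sin(k\theta)}\cos(k\theta),\qquad 0\leq\theta<2r_c,
\]
where $k\theta/\sin(k\theta)$ is read as $1$ if $k\theta=0$. This function is positive and non-increasing. We use two textbook facts.
\smallskip

\noindent(G1) \cite[Theorem 6.6.1]{Jost} If $d(x,z)<2r_c$, then the Hessian of $d(\cdot,z)^2$ at $x$ is at least $2h(d(x,z))$ times the metric.
\smallskip

\noindent(G2) \cite[Theorem IX.6.1]{Chavel} Any two points of $B_{r_w}(p)$ are joined by a unique minimizing geodesic, and it lies in $B_{r_w}(p)$.
\smallskip

By (G1), the function $d(\cdot,p)^2$ is convex on $B_{r_w}(p)$. Hence $\ball$ is also convex for every $r<r_w$.

\begin{lemma}
\label{lem:cos}
Let $x,y,z\in\ball$ with $0<r<r_w$, and assume that $r<r_c$ or $z=p$. Then, with $R=\max\{d(x,z),d(y,z)\}$,
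\begin{equation}
\label{eqn:cos}
2\log_xz\cdot\log_xy\geq d(x,z)^2-d(y,z)^2+h(R)\,d(x,y)^2.
\end{equation}
\end{lemma}

\begin{proof}
The minimizing geodesic $\gamma:[0,1]\to\ball$ from $x$ to $y$ stays at distance less than $2r_c$ from $z$. By (G1), the function $f(s)=d(\gamma(s),z)^2$ is convex, so $f\leq R^2$. Since $h$ is non-increasing, (G1) now gives $f''\geq2h(R)d(x,y)^2$. Hence $f(1)\geq f(0)+f'(0)+h(R)d(x,y)^2$. This is \eqref{eqn:cos}, because $f'(0)=-2\log_xz\cdot\log_xy$.
\end{proof}

\section{Decay rate of the diameter of the support}
\label{sect:rate}

We exclude the case $\Delta(0)=0$, in which $\rho_t$ is a stationary Dirac mass. The rate is expressed through the continuous function
\[
\omega(\xi):=\min_{\xi/2\leq\theta\leq\xi}h(\theta)\,g'(\theta^2),\qquad 0<\xi<2r_c.
\]

\begin{lemma}
\label{lem:diam}
Let $\rho_t$ be a weak solution with $\supp(\rho_0)\subset\ball$, $0<r<r_c$, and $\Delta(0)>0$. Then $\Delta:[0,\infty)\to(0,2r]$ is Lipschitz, and
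\begin{equation}
\label{eqn:diam}
\Delta'\leq-\omega(\Delta)\,\Delta\qquad\text{for a.e. }t>0.
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:wp}, $\Delta$ takes values in $(0,2r]$ and is the maximum of the distances between characteristics. These distances are uniformly Lipschitz in time, so $\Delta$ is Lipschitz.

Fix $t>0$ at which $\Delta$ is differentiable, and take $x,y\in\supp(\rho_t)$ with $d(x,y)=\Delta(t)$. The distance between the characteristics through $x$ and $y$ never exceeds $\Delta$ and equals it at time $t$. The two functions thus have the same derivative at $t$, and \eqref{eqn:v} gives
\[
\Delta\Delta'=-v_t(x)\cdot\log_xy-v_t(y)\cdot\log_yx=-\int\bigl(I_x(z)+I_y(z)\bigr)\dd\rho_t(z),
\]
where
\begin{align*}
I_x(z)&=2g'(d(x,z)^2)\log_xz\cdot\log_xy,\\
I_y(z)&=2g'(d(y,z)^2)\log_yz\cdot\log_yx.
\end{align*}
As $\rho_t$ has mass one, it suffices to show that $I_x(z)+I_y(z)\geq\omega(\Delta)\Delta^2$ for each $z\in\supp(\rho_t)$.

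By symmetry we may assume $d(y,z)\leq d(x,z)=:\theta$. Then $\Delta/2\leq\theta\leq\Delta$, by the triangle inequality and the definition of $\Delta$. Apply Lemma \ref{lem:cos} to the triples $(x,y,z)$ and $(y,z,x)$:
\[
2\log_xz\cdot\log_xy\geq h(\theta)\Delta^2,\qquad
2\log_yx\cdot\log_yz\geq\Delta^2-\theta^2\geq0.
\]
Thus $I_x(z)\geq\omega(\Delta)\Delta^2$ and $I_y(z)\geq0$.
\end{proof}

In our notation, the two cases of the monotonicity assumption in \cite{FP} become a single condition.
\smallskip

\noindent(\textbf{Kc}) $K$ is strongly attractive, and $a(\theta):=\dfrac{k\theta}{\sin(k\theta)}\,g'(\theta^2)$ is non-decreasing on $[0,2r_c)$.
\smallskip

The next statement contains \cite[Theorem 4.1]{FP}.

\begin{theorem}
\label{thm:rate}
Assume \textup{(\textbf{M})} and \textup{(\textbf{K})}, with $K$ strongly attractive. Let $\rho_t$ be a weak solution with $\supp(\rho_0)\subset\ball$, $0<r<r_c$, and $\Delta(0)>0$. Then $\Delta(t)\to0$ as $t\to\infty$, and
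\begin{equation}
\label{eqn:rate-gen}
\int_{\Delta(0)}^{\Delta(t)}\frac{\dd\xi}{\xi\,\omega(\xi)}\leq-t,\qquad t\geq0.
\end{equation}
If $K$ satisfies \textup{(\textbf{Kc})}, then \eqref{eqn:rate} holds with
\[
C_\mu=\begin{cases}\sin\bigl(2\sqrt\mu\,(r_c-r)\bigr),&\mu>0,\\ 1,&\mu\leq0.\end{cases}
\]
\end{theorem}

\begin{proof}
Strong attraction makes $\omega$ positive on $(0,2r]$. Dividing \eqref{eqn:diam} by $\omega(\Delta)\Delta$ and integrating gives \eqref{eqn:rate-gen}. The function $\Delta$ is non-increasing. If its limit were positive, the left side of \eqref{eqn:rate-gen} would stay bounded. Hence $\Delta(t)\to0$.

Since $2kr_c\leq\pi/2$, we have $\cos(2kr)=\sin(\pi/2-2kr)\geq C_\mu$. So under (\textbf{Kc}), for $0<\xi/2\leq\theta\leq\xi\leq2r$,
\[
h(\theta)g'(\theta^2)=\cos(k\theta)\,a(\theta)\geq C_\mu\,a(\xi/2)\geq C_\mu\,g'(\xi^2/4).
\]
Then \eqref{eqn:diam} gives $\Delta'\leq-C_\mu\,g'(\Delta^2/4)\,\Delta$, which integrates to \eqref{eqn:rate}.
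\end{proof}

The explicit rates of \cite[Corollary 4.1]{FP} follow too, and no longer require (\textbf{Kc}).

\begin{corollary}
\label{cor:power}
In the setting of Lemma \ref{lem:diam}, suppose that $g'(\theta^2)\geq\alpha\theta^{\beta-2}$ on $(0,2r]$, where $\alpha>0$ and $\beta\geq2$. Then
\[
\frac{\Delta(t)}{\Delta(0)}\leq
\begin{cases}
e^{-\alpha C_\mu t},&\beta=2,\\[3pt]
\bigl(1+\alpha(\beta-2)(\Delta(0)/2)^{\beta-2}C_\mu t\bigr)^{-1/(\beta-2)},&\beta>2.
\end{cases}
\]
\end{corollary}

\begin{proof}
On $[0,2r]$ we have $h\geq\cos(2kr)\geq C_\mu$. Hence \eqref{eqn:diam} gives $\Delta'\leq-\alpha C_\mu(\Delta/2)^{\beta-2}\Delta$, and we integrate.
\end{proof}

\begin{example}[Gaussian potential]
\label{ex:gauss}
Take $M=\bbr$, $g(s)=1-e^{-s}$ and $\rho_0=(1-2\varepsilon)\delta_0+\varepsilon\delta_1+\varepsilon\delta_2$. For small $\varepsilon>0$,
\[
v_0(2)-v_0(1)=2e^{-1}-4e^{-4}+O(\varepsilon)>0,
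\]
so the two light particles initially move apart. The diameter still decays exponentially, by Corollary \ref{cor:power} with $\beta=2$.
\end{example}

\begin{remark}
\label{rem:compare}
The proof above differs from that of \cite[Theorem 4.1]{FP} in three respects.
\smallskip

\noindent(i) \emph{Geometry.} The argument in \cite{FP} passes from Rauch's theorem to the spherical and Euclidean cosine laws. It then proves a weighted three-point estimate by a rearrangement argument, separately for $\mu>0$ and $\mu\leq0$. Here Lemma \ref{lem:cos} replaces the cosine laws, and the weighted estimate is not needed. (A special case of Lemma \ref{lem:cos} is derived in the proof of \cite[Lemma 3.1]{FP}, where it serves to identify equilibria.)
\smallskip

\noindent(ii) \emph{Dynamics.} In \cite{FP}, the contraction of all pairs is integrated in time and then transferred to the diameter. We estimate the diameter directly, and neither use nor reprove that intermediate statement. Example \ref{ex:gauss} shows that it can fail where Lemma \ref{lem:diam} applies.
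\smallskip

\noindent(iii) \emph{Hypotheses.} The limit $\Delta(t)\to0$ and the rate \eqref{eqn:rate-gen} hold for every strongly attractive potential. No lower bound on the curvature is used.
\end{remark}

\section{Strongly and weakly attractive potentials: integral consensus}
\label{sect:integral}

In the larger range $r<r_w$, Theorems 3.1 and 5.1 of \cite{FP} describe the asymptotic behaviour in integral form. They are proved there by LaSalle's principle in Wasserstein space and a classification of equilibria. With Lemma \ref{lem:cos}, both follow from the classical virial computation for the second moment.

A potential is called \emph{weakly attractive} if, for some $\zeta>0$, the function $g'(\theta^2)$ vanishes for $0\leq\theta\leq\zeta$ and is positive for $\theta>\zeta$. We do not need the restriction $\zeta<r_w/2$ made in \cite{FP}.

\begin{lemma}
\label{lem:virial}
Let $\rho_t$ be a weak solution with $\supp(\rho_0)\subset\ball$ and $0<r<r_w$. Then
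\[
D(t):=\iint g'(d(x,y)^2)\,d(x,y)^2\dd\rho_t(x)\dd\rho_t(y)\to0\qquad\text{as }t\to\infty.
\]
\end{lemma}

\begin{proof}
Differentiate along the flow and use Lemma \ref{lem:cos} with $z=p$:
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int d(x,p)^2\dd\rho_t(x)
&=-4\iint g'(d(x,y)^2)\log_xp\cdot\log_xy\dd\rho_t(x)\dd\rho_t(y)\\
&\leq-2h(r)D(t).
\end{align*}
The term containing $d(x,p)^2-d(y,p)^2$ has integrated to zero by antisymmetry. Therefore $\int_0^\infty D\dd t\leq r^2/(2h(r))$. Moreover $D$ is Lipschitz, since $g'$ is locally Lipschitz and the characteristics have bounded speed. A non-negative, integrable, Lipschitz function on $[0,\infty)$ tends to zero (Barbalat's lemma).
\end{proof}

\begin{theorem}
\label{thm:integral}
Assume \textup{(\textbf{M})} and \textup{(\textbf{K})}, and let $\rho_t$ be a weak solution with $\supp(\rho_0)\subset\ball$ and $0<r<r_w$. If $K$ is strongly attractive, then
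\[
\lim_{t\to\infty}\iint d(x,y)\dd\rho_t(x)\dd\rho_t(y)=0.
\]
If $K$ is weakly attractive, then
\[
\lim_{t\to\infty}\iint_{d(x,y)>\zeta}\bigl(g(d(x,y)^2)-g(0)\bigr)\dd\rho_t(x)\dd\rho_t(y)=0.
\]
\end{theorem}

\begin{proof}
Let $\varphi(\theta)=\theta$ in the first case and $\varphi(\theta)=g(\theta^2)-g(0)$ in the second. Given $\varepsilon>0$, the continuous function $\theta^2g'(\theta^2)$ is positive on the compact set $\{\theta\in[0,2r]:\varphi(\theta)\geq\varepsilon\}$. So there is a constant $A_\varepsilon$ with $0\leq\varphi(\theta)\leq\varepsilon+A_\varepsilon\theta^2g'(\theta^2)$ on $[0,2r]$. The integral in question thus lies between $0$ and $\varepsilon+A_\varepsilon D(t)$. Apply Lemma \ref{lem:virial} and let $\varepsilon\to0$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:wp}}
\label{app:wp}

The argument is standard. Identify $U=B_{r_w}(p)$ with an open subset of $\bbr^n$ by normal coordinates, and put $\Sigma=\supp(\rho_0)$. Any two points of $U$ are less than $\inj(M)$ apart, so $w(x,z)=2g'(d(x,z)^2)\log_xz$ is locally Lipschitz on $U\times U$. The flow equation
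\[
\partial_t\Psi^t(x)=\int_\Sigma w(\Psi^t(x),\Psi^t(z))\dd\rho_0(z),\qquad\Psi^0(x)=x,
\]
is an ODE in the open subset $C(\Sigma;U)$ of the Banach space $C(\Sigma;\bbr^n)$. Its right side is bounded and Lipschitz on the maps with values in any fixed compact subset of $U$. By the Picard--Lindel\"of theorem it has a unique maximal solution, which is global if its values stay in $\ball$.

On the interval of existence, let $Q(t)=\max_{x\in\Sigma}d(\Psi^t(x),p)^2<r_w^2$. This function is locally Lipschitz. Fix $t>0$ at which it is differentiable, and a point $x\in\supp(\rho_t)=\Psi^t(\Sigma)$ farthest from $p$. The squared distance from $p$ along the characteristic through $x$ touches $Q$ from below at time $t$, so $Q'(t)=-2v_t(x)\cdot\log_xp$. Lemma \ref{lem:cos}, with $z=p$ and any radius between $\sqrt{Q(t)}$ and $r_w$, gives $\log_xp\cdot\log_xy\geq0$ for all $y\in\supp(\rho_t)$. Hence $Q'(t)\leq0$ by \eqref{eqn:v}. It follows that $Q\leq r^2$, and the solution is global.

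Finally, $v_t$ is Lipschitz on $\ball$ uniformly in $t$, so distinct characteristics never meet.
\qed

\end{document}
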